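\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sum-product estimates via auxiliary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\in\F_q[x_1,x_2]$ have degree $k$, and write $P(A)$ for the image of
$A\times A$, where $A\subset\F_q$. A theorem of Vu bounds
$\max\{|A+A|,|P(A)|\}$ from below when $P$ is non-degenerate. Its earlier
proofs rest on the Riemann hypothesis for curves. We give a short proof from
linear algebra and B\'ezout's theorem, which yields the stronger estimate
\[
|A+A|\,|P(A)|\ge\min\Big\{\frac{q|A|}{16k},\ \frac{|A|^4}{128k^3q}\Big\}.
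\]
We also make a necessary correction to the notion of degeneracy when $k$ is at
least the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The sum-product principle, which goes back to Erd\H os and Szemer\'edi
\cite{ESz}, says that a finite subset of a ring grows under addition or under
multiplication, unless it resembles a subring. Over finite fields the subject
began with \cite{BKT}, and explicit bounds for large sets followed in
\cite{HIS}.

Throughout, $\F_q$ is a field with $q$ elements, $p$ is its characteristic and
$\Fb$ is its algebraic closure. For $P\in\F_q[x_1,x_2]$ and a non-empty set
$A\subset\F_q$, we write $P(A)$ for the image of $A\times A$ under $P$. Vu
\cite{Vu} asked which polynomials can play the role of the product. For
$q^{1/2}\ll|A|\ll q$, his answer was

\vskip2mm
\centerline{\it One of $A+A$ and $P(A)$ is large, unless $P$ is a polynomial in
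a linear form.}
\vskip2mm

In small characteristic there are further exceptions. Call
$L\in\F_q[x_1,x_2]$ \emph{additive} if $L(v+w)=L(v)+L(w)$ identically.
Equivalently, $L$ is a linear combination of the monomials $x_i^{p^j}$.

\begin{example}
Let $q=p^d$ and $P=Q(L)$, where $L=L_1(x_1)+L_2(x_2)$ is additive. For every
$j\le d$ there is an $\F_p$-subspace $A\subset\F_q$ with $\dim A=j$ and
$\dim L(A)\le j+1$. Indeed, given such an $A$ with $j<d$, take a subspace
$B\supset L(A)$ of dimension $j+1$. As $\dim L_1^{-1}(B)\ge j+1$, there is
$v\notin A$ with $L_1(v)\in B$, and then $L(A+\F_pv)\subset B+\F_pL_2(v)$. These
sets satisfy $A+A=A$ and $|P(A)|\le p|A|$. This applies to $P=x_1+x_2^p$, which
is not a polynomial in a linear form.
\end{example}

\begin{definition}\label{def:deg}
We call $P$ \emph{degenerate} if $P=Q(L)$ for some $Q\in\F_q[t]$ and some
additive $L\in\F_q[x_1,x_2]$.
\end{definition}

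Our purpose is to give an elementary proof of the main theorem of \cite{Vu}.

\begin{theorem}[Vu]\label{thm:vu}
If $P\in\F_q[x_1,x_2]$ is non-degenerate of degree $k$, then every non-empty
$A\subset\F_q$ satisfies
\[
\max\{|A+A|,|P(A)|\}\ge\frac{|A|}{12}
\min\Big\{\Big(\frac{|A|^2}{k^4q}\Big)^{1/4},\
\Big(\frac{q}{k|A|}\Big)^{1/3}\Big\}.
\]
\end{theorem}

\begin{remark}
In \cite{Vu} the constant is unspecified, and degeneracy is defined with $L$
linear. The two definitions agree when $k<p$, and the inequality is trivial when
$k\ge q^{1/6}$. In particular, for prime $q$ we recover the statement exactly as
printed there. For $k\ge p$ the change cannot be avoided. Fix $p$ and $k$, and
take $j=\lfloor 3d/4\rfloor$ in the example. The right hand side then has order
$|A|q^{1/12}$, so for large $q$ the inequality fails, whatever the constant, for
\emph{every} polynomial excluded by Definition~\ref{def:deg}.
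\end{remark}

The argument gives better exponents at no extra cost.

\begin{theorem}\label{thm:main}
Under the same assumptions,
\[
|A+A|\,|P(A)|\ge\min\Big\{\frac{q|A|}{16k},\ \frac{|A|^4}{128k^3q}\Big\}.
\]
\end{theorem}

\begin{remark}
Bounds of this shape were known for special polynomials, such as $x_1x_2$
\cite{Garaev} and $f(x_1)+x_2$ (see \cite{HLS}).
\end{remark}

Vu's proof decomposes a complete digraph into expanders. The simplest earlier
proof we know, by Hart, Li and Shen \cite{HLS}, replaces the graphs by Fourier
analysis. Both depend on the bound $O(k^2q^{1/2})$ for character sums along the
level curves of $P$. That bound is quoted from Katz \cite{Katz} and is a form of
the Riemann hypothesis for curves. (It fails on the subgroup $x_1+x_2^p=0$,
which accounts for the example.) The proof below needs no character sums and no
eigenvalues. If $A+A$ and $P(A)$ are small, counting coefficients gives a
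polynomial that vanishes on $|A|^2$ of the graphs $z=P(x+a,b)$. One application
of B\'ezout's theorem shows that this is too many.

Several ingredients come from earlier work. The graphs are those of Elekes
\cite{Elekes}, in the form used by Shen \cite{Shen} for real polynomials.
Imposing zeros of high order by counting coefficients is Stepanov's method
\cite{Stepanov,Bombieri}; see also \cite{DKSS}. Counting rational points by
intersecting with a curve built from the Frobenius map is in the spirit of
St\"ohr and Voloch \cite{SV}. The closest argument is Lewko's proof \cite{Lewko}
of a Szemer\'edi--Trotter theorem over arbitrary fields (see \cite{MX} for
independent work, and \cite{QH} for algebraic relations over prime fields). He
uses the slope of a line as an extra variable of low degree, bounds the degrees
of Taylor coefficients as in Lemma~\ref{lem:interp} below, and finishes with a
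B\'ezout count over a rational function field. His count pairs the auxiliary
polynomial with its derivative and needs degrees below $p$. We pair it with a
Frobenius curve, which allows degrees up to $q$.

\section{Auxiliary polynomials and multiplicities}

In this section and the next, $P$ has total degree $k$ and degree $r\ge1$ in
$x_1$. For a positive integer $e$, let $V_e\subset\F_q[x,z,a,b]$ be the span of
the monomials
\[
x^iz^ja^lb^h\qquad\text{with}\qquad
i<q/2,\quad l<r,\quad rj+l<q/2,\quad h<e .
\]
Its dimension is $\lceil q/2\rceil^2e\ge q^2e/4$. For $\Phi\in V_e$, set
\[
G_\Phi(x,a,b):=\Phi\big(x,P(x+a,b),a,b\big).
\]
Since $i+rj<q$, we have $\deg_xG_\Phi<q$. Moreover $G_\Phi\ne0$ when $\Phi\ne0$,
because the polynomials $P(x+a,b)^ja^l$ have distinct degrees $rj+l$ in $a$, and
so are linearly independent over $\F_q[x,b]$.

\begin{lemma}[Interpolation lemma]\label{lem:interp}
Let $e,m$ be positive integers, and let $E\subset\F_q^2$ satisfy
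\[
|E|\,km(e+km)<q^2e/4 .
\]
Then there is a non-zero $\Phi\in V_e$ such that $(x-s)^m$ divides
$G_\Phi(x,\alpha,\beta)$ whenever $s,\alpha,\beta\in\F_q$ and
$(s,P(s+\alpha,\beta))\in E$.
\end{lemma}

\begin{proof}
Fix $(s,t)\in E$. Write $P(s+y+a,b)=P(s+a,b)+yR(y,a,b)$ with $\deg R\le k-1$,
and expand
\begin{equation}\label{eq:taylor}
\Phi(s+y,\,t+yR,\,a,\,b)=\sum_{\nu\ge0}\phi_\nu(a,b)\,y^\nu .
\end{equation}
Each factor $R$ comes with a factor $y$, so for $\nu<m$
\[
\deg\phi_\nu\le(r-1)+(e-1)+\nu(k-1)<N:=e+km .
\]
We require $\phi_0,\dots,\phi_{m-1}$ to be multiples of $P(s+a,b)-t$. This
polynomial has degree $k$, so among the polynomials in $a,b$ of degree less than
$N$ its multiples have codimension $\binom{N+1}2-\binom{N+1-k}2\le kN$. As
$(s,t)$ runs over $E$, we impose at most $|E|mkN<\dim V_e$ homogeneous linear
conditions on $\Phi$, and there is a non-zero solution.

If $P(s+\alpha,\beta)=t$, then setting $(a,b)=(\alpha,\beta)$ turns the left
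hand side of \eqref{eq:taylor} into $G_\Phi(s+y,\alpha,\beta)$ and makes
$\phi_0,\dots,\phi_{m-1}$ vanish.
\end{proof}

\section{Frobenius curves}

We use B\'ezout's theorem together with the basic properties of intersection
numbers \cite[Sections 3.3 and 5.3]{Fulton}.

\begin{theorem}[B\'ezout]\label{thm:bezout}
Let $K$ be an algebraically closed field, and let $f,g\in K[a,b]$ be non-zero
and coprime. Their intersection numbers satisfy
$\sum_{w\in K^2}I_w(f,g)\le\deg f\,\deg g$. The non-negative integer $I_w(f,g)$
is positive if $f(w)=g(w)=0$, it depends on $f$ only modulo $g$, and
$I_w(f^j,g)=jI_w(f,g)$ for $j\ge1$.
\end{theorem}

Non-degeneracy enters through the following property. By a curve we mean an
algebraic curve in $\Fb^2$, and $\nabla P\ne0$ means that $\partial_1P$ and
$\partial_2P$ are not both the zero polynomial.

\begin{definition}
Suppose that $P$ involves $x_1$ and $\nabla P\ne0$. We call $P$ \emph{rigid} if
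the only irreducible curves $\Gamma$ such that $P$ is constant on each translate
$\Gamma+(s,0)$, $s\in\Fb$, are horizontal lines.
\end{definition}

\begin{lemma}\label{lem:rigid}
If $P$ is non-degenerate and $\nabla P\ne0$, then $P(x_1,x_2)$ or $P(x_2,x_1)$
is rigid.
\end{lemma}

We postpone the proof to Section~\ref{sec:last} and turn to the second main
step.

\begin{lemma}[Zero lemma]\label{lem:zero}
Let $P$ be rigid and $0\ne\Phi\in V_e$. Let $Z$ be the set of
$(\alpha,\beta)\in\F_q^2$ for which $G_\Phi(x,\alpha,\beta)$ is the zero
polynomial in $x$. Then $|Z|<kq(e+2k)$.
\end{lemma}

\begin{proof}
Put $G:=G_\Phi$, write $P(x+a,b)=\sum_{j=0}^rc_j(a,b)x^j$, and consider
\[
W:=P(x^q+a,b)-P(x+a,b)^q=\sum_{j=0}^r(c_j-c_j^q)\,x^{qj}.
\]
It vanishes identically in $x$ at every point of $\F_q^2$. Its derivatives in
$a$ and $b$ are
\begin{equation}\label{eq:partials}
(\partial_1P)(x^q+a,b)\qquad\text{and}\qquad(\partial_2P)(x^q+a,b),
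\end{equation}
so $W\ne0$. Factor $W=W_0W_1$, where $W_0\in\F_q[a,b]$ is the greatest common
divisor of the coefficients $c_j-c_j^q$.

\smallskip
\emph{Step 1: $W_0$ has at most $kq$ zeros in $\F_q^2$.}
On an irreducible component $\Gamma$ of $\{W_0=0\}$, each $c_j$ takes its values
in the finite set $\F_q$, and so is constant. Hence $P$ is constant on each
$\Gamma+(s,0)$, and by rigidity $\Gamma$ is a line $b=\beta$. As $P$ is constant
on this line, $\beta$ is one of the at most $k$ roots of the coefficient of
$x_1^r$ in $P$.

\smallskip
\emph{Step 2: $G$ and $W_1$ are coprime.}
Suppose that $H\in\F_q[x,a,b]$ is a common irreducible factor. Then
$0<\deg_xH<q$, by the choice of $W_0$ and because $\deg_xG<q$. Since $W$ is a
polynomial in $x^q$, its roots in the algebraic closure of $\F_q(a,b)$ have
multiplicity at least $q$. A root of $H$ is therefore also a root of $W/H$, and
Gauss's lemma gives $H^2\mid W$. Thus $H$ divides both polynomials in
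\eqref{eq:partials}, one of which is non-zero. Using $x$, $x^q+a$, $b$ as
coordinates, we see that $H$ is a polynomial in $x^q+a$ and $b$ alone. So $q$
divides $\deg_xH$, a contradiction.

\smallskip
\emph{Step 3: the count.}
We may assume $|Z|>kq$. Let $K$ be the algebraic closure of $\F_q(x)$, and view
$G$ and $W_1$ in $K[a,b]$. They remain coprime, by Gauss's lemma and because
coprimality survives field extension. By Step~1 they have at least $|Z|-kq$
common zeros. As $\Phi$ has coefficients in $\F_q$,
\[
G^q=\Phi\big(x^q,P(x+a,b)^q,a^q,b^q\big)\equiv
\Phi\big(x^q,P(x^q+a,b),a^q,b^q\big)=:G^*\pmod{W_1}.
\]
Hence $G^*$ is coprime to $W_1$, and $I_w(G^*,W_1)=qI_w(G,W_1)\ge q$ at each of
these zeros. In the variables $a,b$ we have $\deg W_1\le kq$ and
\[
\deg G^*\le\max\{kj+q(l+h)\}\le kq+q(k+e-2),
\]
the maximum being over the monomials that span $V_e$. Theorem~\ref{thm:bezout}
gives
\[
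q\,(|Z|-kq)\le kq\cdot q(e+2k-2),
\]
that is, $|Z|\le kq(e+2k-1)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:vu} and \ref{thm:main}}

We begin with Theorem~\ref{thm:main}. If $\nabla P=0$, then $P=\tilde P^{\,p}$
for a non-degenerate $\tilde P\in\F_q[x_1,x_2]$ of smaller degree, and
$|\tilde P(A)|=|P(A)|$. So we may assume $\nabla P\ne0$. Exchanging the
variables does not change $P(A)$, so by Lemma~\ref{lem:rigid} we may assume that
$P$ is rigid. Set
\[
n:=|A|,\qquad E:=(A+A)\times P(A).
\]

Note first that $|P(A)|\ge n/k$. This is clear if $n\le k$. Otherwise
$P(x_1,\beta)$ is non-constant for some $\beta\in A$, and it takes each value at
most $k$ times. Thus $|E|\ge n^2/k$, which proves the theorem when $n^2<4k^2q$.

Now let $n^2\ge4k^2q$, and choose
\[
m:=\Big\lceil\frac qn\Big\rceil\le\frac{2q}n,\qquad
e:=\Big\lfloor\frac{n^2}{2kq}\Big\rfloor\ge\frac{n^2}{4kq}.
\]
Suppose that $|E|\,km(e+km)<q^2e/4$, and take $\Phi$ from the Interpolation
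Lemma. Let $(\alpha,\beta)\in(-A)\times A$. For every $u\in A$ the point
$(u-\alpha,P(u,\beta))$ lies in $E$, so $G_\Phi(x,\alpha,\beta)$ vanishes to
order $m$ at $x=u-\alpha$. This polynomial has degree less than $q\le mn$, so it
is zero. The Zero Lemma now gives
\[
n^2<kq(e+2k)\le\frac{n^2}2+\frac{n^2}2,
\]
which is absurd. Therefore
\[
\frac1{|E|}\le\frac{4km}{q^2}+\frac{4k^2m^2}{q^2e}
\le\frac{8k}{qn}+\frac{64k^3q}{n^4},
\]
and Theorem~\ref{thm:main} follows.

To deduce Theorem~\ref{thm:vu}, let $\Lambda$ be the minimum that appears in it.
If $\Lambda\le1$, the bound $|A+A|\ge n$ suffices. If $\Lambda>1$, then both
$q/(kn)$ and $n^2/(k^3q)$ are at least $\Lambda^2$. Theorem~\ref{thm:main} gives
$|A+A|\,|P(A)|\ge n^2\Lambda^2/128$, so one of the two factors is at least
$n\Lambda/12$. \qed

\section{Proof of Lemma \ref{lem:rigid}}\label{sec:last}

Being non-degenerate, $P$ involves both variables. If the lemma fails, there are
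irreducible curves $\Gamma$, not a horizontal line, and $\Gamma'$, not a
vertical line, such that $P$ is constant on each $\Gamma+(s,0)$ and on each
$\Gamma'+(0,t)$. We first show that the group of periods
\[
T:=\{v\in\Fb^2:\ P(w+v)=P(w)\text{ for all }w\in\Fb^2\}
\]
contains a curve.

Each of the two families of translates covers the plane apart from finitely many
lines. So every point of some non-empty Zariski open set lies on a curve
$\Gamma+(s,0)$, lies on a curve $\Gamma'+(0,t)$, and is not a zero of
$\nabla P$. Such a point is a smooth point of its level curve, and belongs to
only one component of it. Hence $\Gamma+(s,0)=\Gamma'+(0,t)$, and $P$ is
constant on every vertical translate of $\Gamma+(s,0)$. This happens for
infinitely many $s$, because finitely many curves cannot cover the open set. For
$v,v'\in\Gamma$, the polynomial $w\mapsto P(w+v)-P(w+v')$ thus vanishes on
infinitely many vertical lines, so it is zero. Therefore $T$ contains the curve
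$\Gamma-v'$.

Being a group, $T$ is a union of translates of this curve. It is also Zariski
closed, and it is not the whole plane. So its ideal is generated by one
non-constant polynomial $L$, which we scale to have a coefficient equal to $1$.
As $T$ is stable under the Frobenius map, $L\in\F_q[x_1,x_2]$.

For $v\in T$, the polynomials $L(w+v)$ and $L(w)$ generate the same ideal and
have the same terms of top degree, so they are equal. Consequently, for any
fixed $w$, the polynomial $v\mapsto L(w+v)-L(v)-L(w)$ vanishes on $T$. Its
degree is less than $\deg L$, so it is zero. Thus $L$ is additive.

Finally, $P-P(0)$ vanishes on $T$, so $P=P(0)+LP'$, where $P'\in\F_q[x_1,x_2]$
has smaller degree and is again invariant under $T$. Repeating this step shows
that $P$ is a polynomial in $L$, contrary to assumption. \qed

\end{document}
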